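\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmABC}{Theorem}
\renewcommand{\thethmABC}{\Alph{thmABC}}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bR}{{\mathbf R}}
\newcommand{\tC}{{\widetilde C}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Sing}{Sing}

\title{Theta-duality and the singularities of the Theta divisor}
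\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(A,\Theta)$ be any complex principally polarized abelian variety of dimension $g$ and let $X$ be a subvariety
generating $A$. We prove that the theta-dual $T(X)$ has dimension at most $\frac12(g+\dim\Sing\Theta)$. General
Abel-Jacobi and Abel-Prym curves attain this bound, and we show that some of their classical properties hold whenever it is
attained. The inequality comes from a Bertini Theorem for prescribed, possibly infinitely near, translates of
$\Theta$. As an application we obtain the scheme-theoretic equality $T(T(Z))=Z$ for finite subschemes $Z$ in an
explicit range.
\end{abstract}

\maketitle

\pagestyle{plain}

\section*{Introduction}

The theta-dual of a subvariety $X$ of a principally polarized abelian variety (ppav) $(A,\Theta)$ of dimension $g$ is
the locus $T(X)=\{a\in A \,\vert\, a+X\subset\Theta\}$, with the scheme structure introduced by Pareschi and Popa
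\cite{PP}. A curve imposes infinitely many conditions on $a$, so one expects its theta-dual to be small. Two families
of exceptions are well known. In a Jacobian, $T(C)=W_{g-2}$ has codimension $2$. In a Prym variety, Lahoz and Naranjo
\cite[Thm. A]{LN} identified the theta-dual of the Abel-Prym curve $\tC$, as a scheme, with the Brill-Noether locus
$V^2$, which has codimension $3$. For a general member of these families $\Sing\Theta$ has codimension $4$ and $6$
respectively. The aim of this paper is to show that this doubling reflects an inequality valid on every ppav.

The general results on theta-duals that we know concern the largest possible dimension. One has
$\dim T(X)\le g-1-\dim X$ for geometrically nondegenerate $X$ (\cite[Lemma 4.4]{PP}), and Schreieder \cite{Sch} proved
that an indecomposable ppav containing a curve for which this is an equality is a Jacobian. The recent work on
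generic vanishing subschemes \cite{Chen,HJ,MP} also belongs to this extremal range. A link with the Andreotti-Mayer
loci was found by Beauville and Debarre \cite{BD}: a trisecant to the Kummer variety forces
$\dim\Sing\Theta\ge g-4$. Debarre \cite{Dstrat} went on to study multisecants in this spirit, with a view to stratifying the
moduli space of ppav. For a curve whose theta-dual has codimension $3$ or more, we know of no earlier restriction
on $(A,\Theta)$ coming from this dimension alone.

Throughout we put
\begin{equation*}
s=\dim\Sing\Theta,\qquad\text{with } s=-1 \text{ if $\Theta$ is smooth.}
\end{equation*}
Our results are the following.

\begin{thmABC}\label{ThmA}
Let $(A,\Theta)$ be a complex ppav of dimension $g\ge2$ and let $X$ be an irreducible subvariety generating $A$. Then
\begin{equation*}
2\dim T(X)\le g+s.
\end{equation*}
Suppose that a component $Y$ of $T(X)$ satisfies $2\dim Y=g+s$. Then $T(X)$ is generically reduced along $Y$. If
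moreover $s\ge0$, there is an $s$-dimensional component $S$ of $\Sing\Theta$ such that $S-X\subset Y$, and hence
$X-X\subset T(S)$.
\end{thmABC}

Thus a theta-dual of codimension $c$ forces $\dim\Sing\Theta\ge g-2c$. Nothing is assumed on the degree or the
singularities of $X$, nor on the endomorphisms of $A$. For $c=2$ and $c=3$ one recovers the classical lower bounds for
Jacobians and Prym varieties. In these two cases the inclusion $X-X\subset T(S)$ is the starting point of the
Torelli Theorems of Welters \cite{Wacta,Wrec}.

We call a finite subscheme of $A$ \emph{admissible} if none of its subschemes of length $2$ lies in a coset of a
proper closed subgroup. When $A$ is simple this only says that no two distinct points of the support differ by a
torsion point.

\begin{thmABC}\label{ThmB}
Let $Z\subset A$ be an admissible subscheme of length $n$ and let $0\le r<n$. The set of points of $T(Z)$ at which its
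Zariski tangent space has codimension at most $r$ in that of $A$ has dimension at most $s+r$.
\end{thmABC}

For reduced $Z$, the scheme $T(Z)$ is an intersection of $n$ translates of $\Theta$. So \emph{any} $n$ translates with
admissible differences meet transversally away from a set of dimension at most $s+n-1$. For $n=2$ this is a statement on
the tangential degeneracy loci studied by Ciliberto and van der Geer \cite{CvdG}.

As pointed out in \cite{LN}, the inclusion $Z\subset T(T(Z))$ is often strict. The next result gives a range in which
it is an equality.

\begin{thmABC}\label{ThmC}
Let $Z\subset A$ be a finite subscheme of length $n\ge1$. Assume that
\begin{itemize}
\item[a)] $Z$ is admissible and $2(n-1)<g-s$, or
\item[b)] $A$ is simple and $2n(n-1)<g-s$.
\end{itemize}
Then $T(Z)$ is a local complete intersection of pure codimension $n$ and the scheme-theoretic equality $T(T(Z))=Z$
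holds. In case a), $T(Z)$ is reduced if $2n\le g-s$, and it is normal and irreducible if $2n<g-s$.
\end{thmABC}

Three points on an Abel-Jacobi curve and four points on an Abel-Prym curve show that the inequality in a) cannot be
relaxed. We do not claim that the one in b) is optimal, and we do not classify the cases of equality in
Theorem \ref{ThmA}.

We describe the method. For homogeneous polynomials of the same degree, an excess intersection produces a very
singular \emph{linear combination} of them. This idea goes back to Birch \cite{Birch}, and regular sequences of forms with small singular loci are central in the work of
Ananyan and Hochster \cite{AH}. The given polynomials may all be smooth. Translates of $\Theta$ belong to
different line bundles, so their linear combinations are parametrized by a projective bundle over $A$. We prove that
every closed subset of this bundle of large enough dimension meets one of the sections corresponding to the translates
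themselves (Proposition \ref{prop:fixed}). This is what Borel's fixed point theorem would give for a subset invariant
under a torus, but no invariance is needed: its role is played by the fact that a non-trivial line bundle of degree
zero on a curve has no sections. Applied to the set of singular linear combinations, it transfers their singularities
to $\Theta$. In the last section we compare the statements with the classical examples.

\section{Notation and preliminaries}

We work over $\bC$. The empty set has dimension $-1$, and $\bP(\cF)$ denotes the scheme of invertible quotients of a
coherent sheaf $\cF$.

\subsection{Theta-duality}
Let $(A,\Theta)$ be a ppav of dimension $g\ge2$, let $\theta$ be an equation of $\Theta$, and let
$m,p_1,p_2:A\times A\to A$ be the addition and the projections. For $x\in A$ we write $\Theta_x=\Theta-x$ and
$P_x=\cO_A(\Theta_x-\Theta)$. The map $x\mapsto P_x$ identifies $A$ with $\Pic^0A$.

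For a closed subscheme $X\subset A$, the theta-dual $T(X)$ is the largest closed subscheme of $A$ such that
$T(X)\times X\subset m^{-1}(\Theta)$. It exists and agrees with the one of \cite{PP}, by
\cite[Prop. 2.5 and 2.6]{GL}. The operation $T$ reverses inclusions, $T(\{x\})=\Theta_x$, and $Y\subset T(X)$ if and
only if $X\subset T(Y)$.

\subsection{The vector bundle attached to a finite subscheme}\label{sec:EZ}
The functor
\begin{equation*}
\Phi(\cF)=\bR p_{1\ast}(m^\ast\cO_A(\Theta)\otimes p_2^\ast\cF)
\end{equation*}
differs from the Fourier-Mukai transform by twists with $\cO_A(\Theta)$, so it is an autoequivalence of the derived
category of $A$ (\cite[Thm. 2.2]{Muk}). The section $m^\ast\theta$ identifies $\Phi(\cO_A)$ with $\cO_A$.

Let $Z\subset A$ be a finite subscheme of length $n$. Then $\cE_Z:=\Phi(\cO_Z)$ is locally free of rank $n$. It is an
iterated extension of line bundles $\cO_A(\Theta_x)$ with $x\in Z$. Applying $\Phi$ to $\cO_A\to\cO_Z$ we get a section
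\begin{equation*}
\theta_Z\in H^0(A,\cE_Z),
\end{equation*}
namely the restriction of $m^\ast\theta$ to $A\times Z$. Its zero scheme is $T(Z)$. The differential of $\theta_Z$ is a
morphism
\begin{equation}\label{eq:diff}
d\theta_Z:T_A\vert_{T(Z)}\longrightarrow\cE_Z\vert_{T(Z)},
\end{equation}
whose kernel at a point is the Zariski tangent space of $T(Z)$.

A subscheme $W\subset Z$ gives a surjection $\cE_Z\to\cE_W$ sending $\theta_Z$ to $\theta_W$. We put
$\bP_Z=\bP(\cE_Z)$, so that $\bP_W$ is a projective subbundle of $\bP_Z$. In particular every point $x\in Z$ defines a
section $\bP_x\cong A$ of $\bP_Z\to A$.

\subsection{Admissible subschemes}
An irreducible subvariety $X$ \emph{generates} $A$ if $X-X$ is not contained in a proper closed subgroup.

\begin{defn}
A finite subscheme $Z\subset A$ is \emph{admissible} if $Z\cap(x+K)$ has length at most $1$ for every $x\in A$ and every
proper closed subgroup $K\subset A$.
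\end{defn}

\begin{lem}\label{lem:general}
If $X$ generates $A$, then every non-empty open subset $U\subset X$ contains admissible sets of any finite cardinality.
\end{lem}

\begin{proof}
For a proper closed subgroup $K$ and $i\ne j$, the condition $x_i-x_j\in K$ defines a proper closed subset of the
irreducible variety $U^n$. Since $A$ has countably many closed subgroups, these subsets do not cover $U^n$.
\end{proof}

\subsection{Restriction to curves}
Let $\Gamma$ be a smooth connected projective curve and let $\nu:\Gamma\to A$ be non-constant. The homomorphism
$A\to\Pic^0\Gamma$, $a\mapsto\nu^\ast P_a$, is dual to the non-zero homomorphism $J\Gamma\to A$. Hence its kernel $K_\nu$
is a proper closed subgroup of $A$, reduced because we are in characteristic zero.

\begin{lem}\label{lem:curve}
Let $Z\subset A$ be a finite subscheme, let $x\in A$ and put $W=Z\cap(x+K_\nu)$. Then every morphism
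$\nu^\ast\cE_Z\to\nu^\ast\cO_A(\Theta_x)$ factors through $\nu^\ast\cE_W$.
\end{lem}

\begin{proof}
Consider on $\Gamma\times A$ the line bundle
\begin{equation*}
\cL=(\nu\times1)^\ast m^\ast\cO_A(\Theta)\otimes p_1^\ast\nu^\ast\cO_A(-\Theta_x).
\end{equation*}
Its restriction to $\Gamma\times\{a\}$ is $\nu^\ast P_{a-x}$, of degree $0$. For a subscheme $V\subset Z$ define the
$\cO_V$-module $M_V=H^1(\Gamma\times V,\,p_1^\ast\omega_\Gamma\otimes\cL)$. Pushing forward to $\Gamma$ and using Serre
duality, we find that the dual vector space of $M_V$ is
\begin{equation}\label{eq:dual}
M_V^\vee\cong\Hom(\nu^\ast\cE_V,\nu^\ast\cO_A(\Theta_x)).
\end{equation}
Top cohomology commutes with base change, so $M_V=M_Z\otimes\cO_V$. Taking $V$ to be a point, we see that all the
fibres of $M_Z$ have dimension at most $1$. By Nakayama's Lemma, $M_Z\cong\cO_{W_0}$ for some subscheme $W_0\subset Z$.
Then $M_Z\to M_{W_0}$ is bijective, and by \eqref{eq:dual} every morphism as in the statement factors through
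$\nu^\ast\cE_{W_0}$.

It remains to check that $W_0\subset x+K_\nu$ as schemes. Relative duality for $\Gamma\times W_0\to W_0$ gives
\begin{equation*}
H^0(\Gamma\times W_0,\cL^{-1})\cong\Hom_{\cO_{W_0}}(M_{W_0},\cO_{W_0}),
\end{equation*}
compatibly with restriction to the points of $W_0$. An isomorphism $M_{W_0}\cong\cO_{W_0}$ thus corresponds to a section
of $\cL^{-1}$ which is non-zero on each fibre. As the fibres have degree $0$, this section vanishes nowhere. So $\cL$ is
trivial on $\Gamma\times W_0$, and the classifying morphism $W_0\to\Pic^0\Gamma$, $a\mapsto\nu^\ast P_{a-x}$, is zero.
\end{proof}

\section{A Bertini Theorem for translates of the Theta divisor}

In this section we prove Theorem \ref{ThmB}, together with a version that allows torsion differences.

\subsection{Closed subsets of $\bP_Z$}
The key step is a statement on arbitrary closed subsets, in which the section $\theta_Z$ plays no role.

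\begin{prop}\label{prop:fixed}
Let $Z\subset A$ be a subscheme of length $n\ge1$ and let $\Sigma\subset\bP_Z$ be a closed subset of dimension
$d\ge n-1$.
\begin{itemize}
\item[a)] If $Z$ is admissible, there is a point $x\in Z$ such that
\begin{equation*}
\dim(\Sigma\cap\bP_x)\ge d-n+1.
\end{equation*}
\item[b)] If $A$ is simple, there is a reduced subscheme $W\subset Z$ of length $w\ge1$, whose points differ from each
other by torsion points, such that
\begin{equation*}
\dim(\Sigma\cap\bP_W)\ge d-n+w.
\end{equation*}
\end{itemize}
\end{prop}

\begin{proof}
We prove both statements by induction on $n$, the case $n=1$ being trivial. Let $n\ge2$, so that $d\ge1$. We may assume
that $\Sigma$ is irreducible. Choose a subscheme $Z'\subset Z$ of length $n-1$. Its ideal in $\cO_Z$ is the residue field
of a point $x\in Z$, so we have an exact sequence
\begin{equation*}
0\to\cO_A(\Theta_x)\to\cE_Z\to\cE_{Z'}\to0.
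\end{equation*}
Let $q:\bP_Z\to A$ be the projection. The subbundle $\bP_{Z'}$ is the Cartier divisor on which the composition
\begin{equation}\label{eq:hyperplane}
q^\ast\cO_A(\Theta_x)\to q^\ast\cE_Z\to\cO_{\bP_Z}(1)
\end{equation}
vanishes. If $\Sigma$ meets $\bP_{Z'}$, the intersection has dimension at least $d-1$, and we conclude by the induction
hypothesis applied to $Z'$.

Assume now that $\Sigma\cap\bP_{Z'}=\emptyset$. Let $\Gamma$ be the normalization of an irreducible curve in $\Sigma$ and
let $\nu:\Gamma\to A$ be the induced map. It is not constant, because a complete curve in a fibre of $q$ meets every
hyperplane of that fibre. Since \eqref{eq:hyperplane} is an isomorphism on $\Gamma$, the map $\Gamma\to\bP_Z$ is given by a
quotient
\begin{equation*}
\nu^\ast\cE_Z\to\nu^\ast\cO_A(\Theta_x).
\end{equation*}
By Lemma \ref{lem:curve}, the curve lies in $\bP_{Z\cap(x+K_\nu)}$. In case a), the scheme $Z\cap(x+K_\nu)$ is the reduced
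point $W=\{x\}$. In case b), the group $K_\nu$ is finite and reduced, so $Z\cap(x+K_\nu)$ is contained in the reduced set
$W$ of points of $Z$ that differ from $x$ by a torsion point. In both cases $W$ does not depend on the curve. As $\Sigma$
is covered by curves, $\Sigma\subset\bP_W$, and the required inequality is clear.
\end{proof}

\subsection{The rank of $d\theta_Z$}
We apply this to the singular linear combinations of the components of $\theta_Z$.

\begin{thm}\label{thm:rank}
Let $Z\subset A$ be a subscheme of length $n$ and let $0\le r<n$. Let $Y\subset T(Z)$ be an irreducible closed subset, with
$\dim Y\ge r$, at all of whose points $d\theta_Z$ has rank at most $r$.
\begin{itemize}
\item[a)] If $Z$ is admissible, there is a point $x\in Z$ such that
\begin{equation*}
\dim\big((Y+x)\cap\Sing\Theta\big)\ge\dim Y-r.
\end{equation*}
\item[b)] If $A$ is simple, then $s\ge g-n(r+\codim_AY)$.
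\end{itemize}
\end{thm}

\begin{proof}
Let $\cC$ be the cokernel of the restriction of \eqref{eq:diff} to $Y$, and consider the closed subset
$\Sigma=\bP(\cC)\subset\bP_Z$. Its points are the pairs $(y,[\lambda])$, where $y\in Y$ and $\lambda$ is a non-zero linear
form on the fibre of $\cE_Z$ at $y$ such that $\lambda\circ d\theta_Z=0$. All the fibres of $\Sigma\to Y$ are projective
spaces of dimension at least $n-r-1\ge0$. Therefore
\begin{equation}\label{eq:dimSigma}
\dim\Sigma\ge\dim Y+n-r-1\ge n-1,
\end{equation}
and Proposition \ref{prop:fixed} applies.

The quotient $\cE_Z\to\cO_A(\Theta_x)$ sends $\theta_Z$ to an equation of $\Theta_x$. Hence $\Sigma\cap\bP_x$ is identified
with $Y\cap\Sing\Theta_x$, and a) follows from \eqref{eq:dimSigma} and Proposition \ref{prop:fixed} a).

To prove b), put $e=r+\codim_AY$. We may assume that $ne\le g$, since $s\ge-1$. Proposition \ref{prop:fixed} b) provides a
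set $W=\{x_1,\dots,x_w\}$ with torsion differences such that
\begin{equation*}
\dim(\Sigma\cap\bP_W)\ge(g-e)+(w-1).
\end{equation*}
Choose an isogeny $\pi:B\to A$ such that all the $\pi^\ast\cO_A(\Theta_{x_i})$ are isomorphic to
$L:=\pi^\ast\cO_A(\Theta_{x_1})$, and let $\vartheta_i\in H^0(B,L)$ be an equation of $\pi^{-1}(\Theta_{x_i})$. The pull-back
of $\bP_W$ to $B$ is $B\times\bP^{w-1}$. Thus the preimage of $\Sigma\cap\bP_W$ has a fibre of dimension at least $g-e$ over
some point $[t_1:\dots:t_w]\in\bP^{w-1}$. In other words, the section $f=\sum t_i\vartheta_i$ vanishes to order at least $2$
along an irreducible subvariety $F\subset B$ of codimension at most $e$.

The group $\ker\pi$ acts on $H^0(B,L)$, and $\vartheta_i$ is an eigenvector for the character corresponding to
$P_{x_i-x_1}$. These characters are distinct. So the span of the orbit of $f$ has dimension at most $w$ and contains every
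$\vartheta_i$ with $t_i\neq0$. Such a $\vartheta_i$ is then a linear combination of $w$ translates of $f$, and it vanishes to
order at least $2$ along the intersection of the corresponding translates of $F$. In a simple abelian variety of dimension
$g$, two subvarieties whose dimensions add up to at least $g$ always meet (see \cite{DFH}). Since $we\le g$, our
intersection is non-empty, of dimension at least $g-we$. As $\pi$ is \'etale, $s\ge g-we\ge g-ne$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmB}]
The set in the statement is the closed subset of $T(Z)$ where $d\theta_Z$ has rank at most $r$. Let $Y$ be one of its
components. If $\dim Y\ge r$, then $\dim Y-r\le s$ by Theorem \ref{thm:rank} a). Otherwise $\dim Y\le r-1\le s+r$.
\end{proof}

\section{The dimension of a theta-dual and the proof of Theorem \ref{ThmA}}

\subsection{Excess components}
We first state what the previous section gives for a theta-dual of larger dimension than expected.

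\begin{prop}\label{prop:excess}
Let $Y\subset A$ be an irreducible subvariety of codimension $c$, and assume that $T(Y)$ contains a subscheme $Z$ of length
$c+1$.
\begin{itemize}
\item[a)] If $Z$ is admissible, then $s\ge g-2c$.
\item[b)] If $A$ is simple, then $s\ge g-2c(c+1)$.
\end{itemize}
\end{prop}

\begin{proof}
Both statements are trivial if $2c>g$, so let $\dim Y\ge c$. Since $Y\subset T(Z)$, the differential $d\theta_Z$ kills the
tangent space of $Y$ at every smooth point. Its rank is at most $c$ at these points, hence on the whole of $Y$ by
semicontinuity. Now apply Theorem \ref{thm:rank} with $r=c$ and $n=c+1$.
\end{proof}

\subsection{Proof of Theorem \ref{ThmA}}
Let $Y$ be a component of $T(X)$, with its reduced structure, and let $c$ be its codimension. We have $X\subset T(Y)$, and
by Lemma \ref{lem:general} there is an admissible set of $c+1$ points in $X$. Proposition \ref{prop:excess} a) gives
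$s\ge g-2c$, that is, $2\dim Y\le g+s$.

Assume from now on that equality holds, so that
\begin{equation*}
\dim Y=s+c.
\end{equation*}
Let $Z\subset X$ be an admissible set of $c$ points. By Theorem \ref{ThmB}, the locus where $d\theta_Z$ has rank at most
$c-1$ has dimension at most $s+c-1$, so it does not contain $Y$. Hence $T(Z)$ is smooth of codimension $c$ at a general
point of $Y$. Near such a point the inclusions of schemes $Y\subset T(X)\subset T(Z)$ are equalities, and $T(X)$ is reduced.

Finally let $s\ge0$. For each of the finitely many $s$-dimensional components $S$ of $\Sing\Theta$, consider the closed set
\begin{equation*}
X_S=\{x\in X\,\vert\,S-x\subset Y\}.
\end{equation*}
Suppose that all of them are proper. Then Lemma \ref{lem:general} provides an admissible set $Z\subset X$ of $c+1$ points
avoiding every $X_S$. Since $\dim Y\ge c$, Theorem \ref{thm:rank} a) with $r=c$ gives a point $x\in Z$ such that
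$(Y+x)\cap\Sing\Theta$ has dimension at least $s$. This intersection contains one of the components $S$, so $x\in X_S$, a
contradiction. Therefore $S-X\subset Y$ for some $S$, and $S+X-X\subset Y+X\subset\Theta$. \qed

\begin{rem}
In the last situation, for $z\in S$ and a smooth point $x\in X$, the translate $z+X-x$ lies in $\Theta$ and passes through
$z$. So the tangent cones to $\Theta$ at the points of $S$ contain all the tangent spaces of $X$. This extends the fact that
the quadric tangent cones contain the canonical curve in a Jacobian, and that those at stable double points contain the
Prym-canonical curve in a Prym variety.
\end{rem}

\begin{cor}
If $\Theta$ is smooth, then $\dim T(X)\le(g-1)/2$ for every subvariety $X$ generating $A$. In general, if $\Theta$ contains a
sum $C_1+\dots+C_k$ of irreducible curves, each of them generating $A$, then $s\ge2k-2-g$.
\end{cor}

\begin{proof}
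The first statement is the case $s=-1$ of Theorem \ref{ThmA}. For the second one, adding a generating curve to a proper
irreducible subvariety raises its dimension by one. So $C_2+\dots+C_k\subset T(C_1)$ has dimension $k-1$.
\end{proof}

\section{Biduality and the proof of Theorem \ref{ThmC}}

\subsection{Proof of Theorem \ref{ThmC}}
Since $g\geq 2$ and $s\ge-1$, either hypothesis implies $n\le g$. The top Chern class of $\cE_Z$ is $[\Theta]^n\ne0$, so
$T(Z)$ is not empty, and all its components have codimension at most $n$. If one of them had codimension $c<n$, we could
apply Proposition \ref{prop:excess} to a subscheme of $Z$ of length $c+1$. We would get $g-s\le2(n-1)$ in case a) and
$g-s\le2n(n-1)$ in case b), against the hypothesis. Hence $\theta_Z$ is a regular section, $T(Z)$ is a local complete
intersection of pure codimension $n$, and the Koszul complex
\begin{equation}\label{eq:Koszul}
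0\to\wedge^n\cE_Z^\vee\to\dots\to\wedge^2\cE_Z^\vee\to\cE_Z^\vee\to\cI_{T(Z)}\to0
\end{equation}
is exact.

The inclusion $Z\subset T(T(Z))$ always holds. For the opposite one it is enough to show that every finite subscheme
$W\subset T(T(Z))$ is contained in $Z$. The inclusion $T(Z)\subset T(W)$ means that
$\theta_W\in H^0(A,\cI_{T(Z)}\otimes\cE_W)$. For $k\ge2$, the bundle $\wedge^k\cE_Z^\vee\otimes\cE_W$ is an iterated
extension of line bundles algebraically equivalent to $(1-k)\Theta$, so it has cohomology only in degree $g$. In particular
\begin{equation*}
H^{k-1}(A,\wedge^k\cE_Z^\vee\otimes\cE_W)=0\qquad\text{for }2\le k\le n.
\end{equation*}
By \eqref{eq:Koszul}, the map $\Hom(\cE_Z,\cE_W)\to H^0(A,\cI_{T(Z)}\otimes\cE_W)$ is onto. Thus $\theta_W=\varphi(\theta_Z)$
for some $\varphi:\cE_Z\to\cE_W$. Since the functor $\Phi$ of \S\ref{sec:EZ} is an equivalence, the quotient
$\cO_A\to\cO_W$ factors through $\cO_A\to\cO_Z$. This says that $W\subset Z$.

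Suppose now that we are in case a). By Theorem \ref{ThmB} with $r=n-1$, the singular locus of $T(Z)$ is empty or has
codimension at least $g-s-2n+1$ in $T(Z)$. Being Cohen-Macaulay, $T(Z)$ is therefore reduced if $2n\le g-s$ and normal if
$2n<g-s$. In the latter case $n<g$, so $H^k(A,\wedge^k\cE_Z^\vee)=0$ for $1\le k\le n$. Then \eqref{eq:Koszul} gives
$H^1(A,\cI_{T(Z)})=0$. Hence $T(Z)$ is connected, and so irreducible. \qed

\subsection{Identities between theta functions}
Theorem \ref{ThmC} has an analytic reading. Write $A=\bC^g/\Lambda$ and regard $\theta$ as an entire function. Let
$x_1,\dots,x_k\in\bC^g$ be distinct modulo $\Lambda$. For each $j$, let $\cD_j$ be a non-zero finite-dimensional space of
differential operators with constant coefficients, whose symbols form a space of polynomials stable under differentiation.
Put $n=\sum\dim\cD_j$.

\begin{cor}
Assume that $A$ is simple and that the $n$ functions $(D\theta)(z+x_j)$, with $D$ running through a basis of $\cD_j$, are
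algebraically dependent over $\bC$. Then $s\ge g-2n(n-1)$. If no difference $x_i-x_j$ with $i\neq j$ is torsion in $A$, then
$s\ge g-2(n-1)$.
\end{cor}

\begin{proof}
By the Leibniz rule, the germs at $x_j$ killed there by all the operators in $\cD_j$ form an ideal of colength $\dim\cD_j$.
These ideals define a subscheme $Z\subset A$ of length $n$, and the given functions are local equations of $T(Z)$. If the
conclusion failed, $T(Z)$ would be non-empty of pure codimension $n$ by Theorem \ref{ThmC}. The map $\bC^g\to\bC^n$ defined
by these functions would then be open near a point lying over $T(Z)$, so its image would not lie in a hypersurface.
\end{proof}

\begin{rem}
Let $A$ be simple with $\Theta$ singular, and let $c(A)$ be the least codimension of a component of excess dimension of
$T(Z)$, as $Z$ runs through the admissible subschemes. The first infinitesimal neighbourhood of the origin has length $g+1$
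and its theta-dual is supported on $\Sing\Theta$. Together with Proposition \ref{prop:excess} this gives
\begin{equation*}
c(A)\le\codim_A\Sing\Theta\le2\,c(A).
\end{equation*}
So, on simple abelian varieties, theta-duality measures the Andreotti-Mayer invariant up to a factor $2$.
\end{rem}

\section{Jacobians, Prym varieties and cubic threefolds}

We end by checking the sharpness of the statements on the classical examples. All the identifications are up to
translation.

\subsection{Jacobians}
Let $C$ be a non-hyperelliptic curve of genus $g\ge3$. Then $T(C)=W_{g-2}$ and $s=g-4$ (\cite{AM}), so Theorem \ref{ThmA} is
an equality. For $g\ge4$, the inclusion $S-C\subset T(C)$ expresses that a pencil of degree $g-1$ has a member through any
given point. Three very general points of $C$ form an admissible set $Z$ with $2(n-1)=g-s$, and $T(Z)\supset W_{g-2}$ has
excess dimension.

\subsection{Prym varieties}
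Let $(P,\Xi)$ be the Prym variety of an irreducible unramified double covering $\tC\to C$, with $C$ non-hyperelliptic of
genus $g+1\ge6$. The Abel-Prym curve generates $P$, and $T(\tC)=V^2$ has codimension $3$ (\cite[Thm. A]{LN} and
\cite[Thm. 2.2]{CLV}). Theorem \ref{ThmA} gives back the known inequality $\dim\Sing\Xi\ge g-6$. For a general covering
$s=g-6$ by the work of Welters \cite{WENS}, so the bound is attained in every dimension $g\ge5$; for $g=5$ this happens
with $\Xi$ smooth. Four very general points of $\tC$ give a second example with $2(n-1)=g-s$ in which the conclusion of
Theorem \ref{ThmC} fails.

In the other direction, our results give the following.

\begin{prop}
Let $(P,\Xi)$ be as above, with $\dim\Sing\Xi=g-6$. Then no subvariety generating $P$ has a theta-dual of larger dimension
than $V^2$. For every admissible $Z\subset P$ of length $3$, the scheme $T(Z)$ is reduced of pure codimension $3$ and
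$T(T(Z))=Z$.
\end{prop}

\begin{proof}
Apply Theorems \ref{ThmA} and \ref{ThmC} with $g-s=6$.
\end{proof}

Taking $Z\subset\tC$, one recovers for these coverings that $V^2$ is generically reduced. This was proved in
\cite[\S4]{LN}, for all non-hyperelliptic $C$ of genus greater than $4$, by means of the theorems of Martens and Clifford.

\subsection{Cubic threefolds}
The intermediate Jacobian of a smooth cubic threefold has $g=5$ and $s=0$ (\cite{Bea}). Theorem \ref{ThmA} gives
$\dim T(X)\le2$ for every generating subvariety $X$. This value is attained by the Fano surface $F$, since $\Theta=F-F$
(\cite{CG}), and hence by all the generating curves that $F$ contains.

\end{document}
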